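# Optimizing two-dimensional $p$-spin models in linear time with optimal guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learned solvers for $p$-spin glasses on two-dimensional lattices can outperform annealing, but they give no bound on their error. We present DYAD, a deterministic solver for every periodic finite-range $p$-spin model in two dimensions, with open boundaries and arbitrary real couplings. Given a reference configuration, it runs in time $2^{O(1/\varepsilon)}N$ and matches every competing configuration up to an energy $\varepsilon\max|J|$ per interaction that the competitor changes. For bimodal couplings this approximates the minimum number $k$ of frustrated interactions within a factor $1+\varepsilon$, improving the previous randomized time $N(\log N)^{O(1/\varepsilon)}$. It also finds an exact ground state in time $2^{O(\sqrt k)}N$. Both exponents are optimal under standard complexity hypotheses. Iterating the solver gives, in time $N^{1+o(1)}$, an exact ground state of an instance whose couplings differ from the given ones by an arbitrarily small constant. This holds for both bimodal and Gaussian disorder.

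## High-order spin glasses and provable optimization

Spin glasses with many-body couplings arise in the study of structural glasses, topological codes and parity constraints. Their ground states minimize

$$
\mathcal H(\sigma)=-\sum_{i\in\mathcal I}J_i\,\chi_i(\sigma),\qquad \chi_i(\sigma)=\prod_{v\in i}\sigma_v ,\qquad \sigma_v=\pm1 . \tag{1}
$$

We fix a *periodic model*: finitely many spins and interactions per unit cell of $\mathbb Z^2$, repeated by translation. The interactions may have any finite order and range. An instance $\mathcal I$ contains all interactions of an $L\times L$ box of cells, and possibly others within a fixed distance of the box. All its spins are free. We put $N=|\mathcal I|=\Theta(L^2)$. Implied constants depend only on the model, and arithmetic on couplings has unit cost.

Zeng et al. [1] recently introduced PLANCK, a reinforcement-learning solver for Eq. (1). They report lower energies than simulated annealing and parallel tempering on triangular ($p=3$), square ($p=4$) and hexagonal ($p=6$) lattices. The evidence is numerical. Some loss is unavoidable in the worst case, since the triangular model is NP-hard [2]. It remains so for $J_i=\pm1$, where it is the problem of minimum-weight color-code decoding [3,4].

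Two kinds of guarantee are known. Cutting the lattice into blocks gives an additive error $\varepsilon\sum_i|J_i|$ in time $2^{O(1/\varepsilon)}N$ [5,6]. That error is extensive, however little frustration there is and however good a starting point we have. For decoding, Walters [7] and Gu, Wang and Kubica [8] obtained a multiplicative error $1+\varepsilon$. The faster scheme [8] covers two-dimensional translation-invariant topological codes. It takes randomized time $N(\log N)^{O(1/\varepsilon)}$, or deterministic time $N^2(\log N)^{O(1/\varepsilon)}$. Gibney, Huffstutler and Kaka [9] obtain almost-linear time for independent random noise, and use exact branching of cost $2^{O(k)}$ for $k$ errors.

Here we introduce DYAD, a solver based on **dyad**ic dissection, whose guarantee is stronger than both kinds. A *reference* is any list of signs $\tau\in\{\pm1\}^{\mathcal I}$. The *link distance* $d(\sigma,\tau)$ counts the interactions with $\chi_i(\sigma)\ne\tau_i$. It is gauge invariant.

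**Theorem 1.** *Given real couplings $J$, a reference $\tau$ and an integer $r\ge1$, DYAD runs in deterministic time $2^{O(r)}N$. It returns a configuration $\hat\sigma$ such that, for every $\sigma$, with $d=d(\sigma,\tau)$,*

$$
\mathcal H(\hat\sigma)\le \mathcal H(\sigma)+\frac1r\min\left\{\|J\|_\infty\,d,\ \|J\|_2\sqrt d\right\}. \tag{2}
$$

*Moreover, $\mathcal H(\hat\sigma)\le\mathcal H(\sigma)$ whenever $d\le r^2$.*

Theorem 2 below turns this into an exact ground state of slightly shifted couplings. Theorem 3 shows that the dependence on $r$ cannot be improved.

The dissection is Arora's [10], and Refs. [7,8] brought it to decoding. Charging a crossing according to its distance from the next one is the sparsity-sensitive patching of Kisfaludi-Bak, Nederlof and Węgrzycki [11]. Mömke and Zhou [12] made that method linear-time for the traveling salesman problem in the plane. Our algebra follows Haah's treatment of stabilizer codes [13]. We add three ingredients: a formulation that needs no topological-order assumption, signed weights that allow an arbitrary reference, and a search over all shifts of the dissection in linear total time.

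## DYAD architecture and guaranteed performance

### Charge formulation

Write $\sigma=(-1)^s$. Let the unit cell have $q$ spins and $m$ interactions. The ring $R=\mathbb F_2[x_1^{\pm1},x_2^{\pm1}]$ acts on bit arrays by convolution, and $\chi=(-1)^{As}$ for a fixed matrix $A\in R^{m\times q}$. A *pattern* is a finitely supported bit array indexed by interactions, that is, a vector in $R^m$.

**Lemma 1.** *There are a check matrix $B\in R^{c\times m}$, with $c\ge0$, and an integer $b\ge1$ such that:*

1. *$BA=0$.*
2. *Given a pattern $z$ with $Bz=0$, supported within distance $O(L)$ of the box, one can compute in time $O(N)$ spins $s$ with $As=z$ on $\mathcal I$.*
3. *$(1+x_1^b)R^c$ and $(1+x_2^b)R^c$ are contained in $BR^m$.*

*Proof.* The module $\{\xi\in R^{1\times m}:\xi A=0\}$ is a second syzygy. It is projective because $R$ has global dimension two. It is therefore free, since finitely generated projective modules over a Laurent polynomial ring over a field are free [14]. Take a basis as the rows of $B$. This gives (1) and an exact sequence

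$$
0\to R^{1\times c}\xrightarrow{\,B\,}R^{1\times m}\xrightarrow{\,A\,}M\to0 ,
$$

where the row module $M\subset R^{1\times q}$ is torsion free.

Localize at a prime of height at most one. The ring becomes a field or a discrete valuation ring, so $M$ becomes free and the sequence splits. Thus $B$ has a right inverse there. It follows that $R^c/BR^m$ is supported on finitely many maximal ideals. Their residue fields are finite, so this quotient is a finite set. The variables $x_1,x_2$ permute it, and a common power $b$ acts as the identity. This proves (3).

For (2), identify $s$ with the linear functional $P\mapsto(Ps)(0)$ on $R^{1\times q}$. Define $f(\xi A)=(\xi z)(0)$ on $M$. This is well defined because $Bz=0$. We need $s$ to agree with $f$ on the translated rows of $A$ that represent $\mathcal I$. After translating the box, these rows are polynomial vectors of degree at most some $\Delta=O(L)$.

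Fix a Gröbner basis $g_1,g_2,\dots$ of $M\cap\mathbb F_2[x_1,x_2]^{1\times q}$ for an order that refines degree. Each value $f(x^ug_t)$ is a parity of $O(1)$ bits of $z$. Visit the $O(L^2)$ monomials of degree at most $\Delta$ in increasing order. If a monomial is the leading monomial of some $x^ug_t$, choose one such element and set $s$ on the monomial so that $s(x^ug_t)=f(x^ug_t)$. Otherwise set it to zero. The chosen elements form a basis of the polynomial vectors of $M$ with degree at most $\Delta$, so $s=f$ on all of these. ∎

Multiplying the rows of $B$ by monomials and replacing $b$ by a multiple, we may assume that all exponents in $B$ lie in $[0,b]$. Group the interactions into $b\times b$ blocks, regarded as the *faces* of a coarse square grid. Group the checks in the same way, and place these blocks at the *vertices*. The interactions of a face then affect only the checks at its four corners.

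The check values at a vertex form a *charge* in the finite group $G=\mathbb F_2^{\,cb^2}$. By Lemma 1(3), for each edge $\eta$ and each $\gamma\in G$ there is a pattern with charge $\gamma$ at both ends of $\eta$ and none elsewhere. We call it a *string*. Strings can be chosen within a fixed distance of $\eta$.

Write $\tau=(-1)^\rho$ and $w_i=2J_i\tau_i$, and extend $\rho$ and $w$ by zero outside $\mathcal I$. Extend $s$ by zero outside the instance. The pattern $e=\rho+As$ satisfies

$$
Be=S:=B\rho,\qquad \mathcal H(\sigma)=\mathcal H_\tau+\sum_i w_ie_i,\qquad \mathcal H_\tau=-\sum_iJ_i\tau_i . \tag{3}
$$

It has exactly $d(\sigma,\tau)$ nonzero bits in $\mathcal I$.

With $b$ large enough, choose a coarse square $[0,n]^2$, with $n=\Theta(L)$, that supports all these patterns and whose faces in $[2,n-2]^2$ lie entirely in $\mathcal I$. We assume $n\ge8$, since bounded instances can be enumerated. Vertices in $[3,n-3]^2$ are called *inner*.

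Let $\Lambda_\eta$ be the sum of $|w_i|$ over the union of the supports of the strings on $\eta$. By locality,

$$
\max_\eta\Lambda_\eta=O(\|J\|_\infty),\qquad \sum_\eta\Lambda_\eta^2=O(\|J\|_2^2). \tag{4}
$$

A *plan* consists of a pattern $e$ on the square and, for each face and each of its four edges, a charge called a *move*. At each of its corners, a face *emits* the charge produced by its own part of $e$, plus its two moves incident to that corner. The plan is *valid* if the emissions at every vertex $v$ sum to $S(v)$. Its *cost* is $\sum_iw_ie_i$, plus $\Lambda_\eta$ for every nonzero move on an edge $\eta$.

**Lemma 2.** *Every $\sigma$ gives a valid plan with no moves and cost $\mathcal H(\sigma)-\mathcal H_\tau$. From any valid plan one can compute in time $O(N)$ a configuration of energy at most $\mathcal H_\tau$ plus its cost.*

*Proof.* The first claim is Eq. (3). For the second, add the strings of all moves to $e$. The result $\hat e$ satisfies $B\hat e=S$. Adding a string on $\eta$ raises $\sum_iw_ie_i$ by at most $\Lambda_\eta$, whatever the signs of the weights. Now apply Lemma 1(2) to $z=\rho+\hat e$. ∎

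### DYAD architecture

From now on $r$ is a power of two. We use the horizontal and vertical grid lines with coordinates $3,\dots,n-3$. The *flux* of a vertical line at a vertex is the total emission there of the two faces on its left. For a horizontal line we use the two faces below it.

Put $h=\lceil\log_2n\rceil$ and choose a shift $a\in\{0,\dots,2^h-1\}$, the same for both directions. The *level* of a line is the largest $\ell\le h$ for which its coordinate is congruent to $a$ modulo $2^\ell$. The lines of level at least $j$ cut the square into rectangles, the *level-$j$ cells*.

The whole square is the only cell of level $h+1$. A cell of level $j\ge1$ is a union of at most four cells of level $j-1$. A cell of level zero has at most nine faces.

A *level-$j$ side* is a side of a level-$j$ cell that lies on one of our lines, with its endpoints removed. Its inner vertices are consecutive and number fewer than $2^j$. It has at most four other vertices.

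When $2^j>r$, put $u_j=2^j/r$. The *depth* $D_j(y)$ of an integer coordinate $y$ is the least $D\ge0$ such that $y$ is a multiple of $u_j2^{-D}$.

Let $Y$ be the set of inner vertices with nonzero flux on a level-$j$ side, identified with their coordinates along the line. The side is *admissible* if at least one of the following holds.

- **(S)** $|Y|\le10\,r\,(r/2^j)^{1/2}$.
- **(R)** $2^j>r$, and after deleting from $Y$ at most one point of depth at most $\lceil j/32\rceil$, we have $\sum_{y\in Y}\bigl(1+D_j(y)\bigr)\le2r$.

Condition (S) is automatic when $2^j\le r$. A plan is *admissible for $a$* if all sides at all levels are admissible. DYAD finds the cheapest valid plan that is admissible for some shift, and converts it to spins by Lemma 2.

**Lemma 3.** *This plan can be found in time $2^{O(r)}N$.*

*Proof.* We first show that a level-$j$ side has at most $2^{O(r)}2^{j/32}$ admissible fluxes. The non-inner vertices contribute a factor of at most $|G|^4$. If $2^j\le r$, the inner vertices contribute at most $|G|^r$. Suppose then that $u=u_j>1$.

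For (S), weight each nonzero position by $\theta=1/(u|G|)$. The number of choices is at most

$$
\theta^{-10r/\sqrt u}\,(1+|G|\theta)^{ru}\le(u|G|)^{10r/\sqrt u}e^r=2^{O(r)} .
$$

For (R), at most $r2^D$ positions have depth at most $D$. With $\theta=1/(4|G|)$, the number of choices without the exceptional point is at most

$$
\theta^{-2r}\prod_y\left(1+|G|\theta^{1+D_j(y)}\right)\le(4|G|)^{2r}\exp\Bigl(r\sum_{D\ge0}2^D4^{-1-D}\Bigr)=2^{O(r)} .
$$

The exceptional point contributes a factor $O(r2^{j/32})$. Every admissible flux has $O(r)$ nonzero entries and is stored as a list.

Now consider a partial plan on the faces of a cell. Require validity at each vertex all of whose faces in the square belong to the cell, and admissibility for the cell and all its subcells. The *state* of the partial plan consists of its total emissions at the four corners and the fluxes on its sides. A cell to the right of a line, or above it, records its own emission plus $S(v)$ as the flux at $v$. For each state we store the least cost.

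Level-zero tables are found by enumeration. To obtain a level-$j$ table, run through all combinations of the children's states. Check that fluxes agree on shared sides, and use the corner emissions to check the remaining new validity constraints. Then form the parent's state and retain it if its sides are admissible. The children have at most 16 sides, so the work is $2^{O(r)}2^{j/2}(j+1)^{O(1)}$.

The level-$j$ cells and their subdivisions depend only on $a\bmod2^j$. Their tables can therefore be shared between shifts. The total work for all shifts is

$$
2^{O(r)}\sum_{j=0}^{h+1}2^j\left(\frac n{2^j}+2\right)^2 2^{j/2}(j+1)^{O(1)}=2^{O(r)}n^2 .
$$

Backtracking from the best table entry for the whole square recovers the plan. ∎

### Rounding a competitor

It remains to show that admissibility costs little.

**Lemma 4.** *Let $\sigma$ be any configuration and $d=d(\sigma,\tau)$. For some shift there is a valid admissible plan of cost at most*

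$$
\mathcal H(\sigma)-\mathcal H_\tau+O(1/r)\min\{\|J\|_\infty d,\ \|J\|_2\sqrt d\}.
$$

*If $d\le r^2$, there is one of cost exactly $\mathcal H(\sigma)-\mathcal H_\tau$.*

*Proof.* Start with the plan of $\sigma$. A *crossing* is a line together with an inner vertex where its flux is nonzero. Each face on which $e\neq0$ accounts for at most four crossings. Faces touching inner vertices lie in $\mathcal I$, so there are at most $4d$ crossings. Choose $a$ uniformly. Each line has level at least $j$ with probability $2^{-j}$, for $j\le h$.

*The exact case.* Suppose $d\le r^2$. The expected number of crossings on lines of level at least $j$ is at most $4r^22^{-j}$. By Markov's inequality, the probability that (S) fails on some side is at most

$$
\sum_{j:\,2^j>r}\frac4{10}\left(\frac r{2^j}\right)^{1/2}\le\frac{0.4}{\sqrt2-1}<1 .
$$

Hence the original plan is admissible for some shift.

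*Transport.* To transport a charge $\gamma$ along an edge $\eta$ of a line, add $\gamma$ to the move on $\eta$ in both faces bordering $\eta$. Each endpoint receives $\gamma$ twice, so the plan stays valid. The cost rises by at most $2\Lambda_\eta$, and the flux of this line changes by $\gamma$ at both endpoints. No other flux changes, because the two faces lie on the same side of any transverse line. We can therefore treat the lines separately.

*The rounding rule.* For a crossing $y$, let $g=g(y)$ be the distance to the next crossing on its line in the increasing direction, or $\infty$ if there is none. These gaps refer to the original plan and do not depend on $a$.

Leave lines of level $\ell$ with $2^\ell\le r$ unchanged. On any other line, of level $\ell$, treat each level-$\ell$ side separately. Visit its crossings in increasing order. Transport the current flux at $y$, including any charge it has received, to a destination $y^+$ chosen as follows.

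- If $g\le u_\ell$, take $y^+=y+g$.
- If $g>u_\ell$, take for $y^+$ the least multiple of $u_\ell2^{-D}$ that is at least $y$, where
$$D=\min\{\lceil\log_2(g/u_\ell)\rceil,\ \lceil\ell/32\rceil\}.$$

In either case, stop at the endpoint of the side if it is reached first. Since $y^+\le y+g$, no edge is used twice.

*Admissibility.* The remaining nonzero inner fluxes on the side lie at destinations of the second kind, and these satisfy $D_\ell(y^+)\le D$. Set aside the destination of the last crossing on the side. The gaps of the other crossings sum to less than $2^\ell$. Since $1+\lceil\log_2t\rceil\le2t$ for $t>1$, their destinations satisfy

$$
\sum\bigl(1+D_\ell(y^+)\bigr)\le\frac{2\cdot2^\ell}{u_\ell}=2r .
$$

The point set aside has depth at most $\lceil\ell/32\rceil$. So (R) holds at level $\ell$.

Every other side on this line has a level $j<\ell$ and is contained in a level-$\ell$ side. If $2^j\le r$, it satisfies (S). Otherwise

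$$
D_j=\max\{0,\ D_\ell-(\ell-j)\},\qquad \lceil\ell/32\rceil-(\ell-j)\le\lceil j/32\rceil,
$$

so it satisfies (R).

*Cost.* Let $\mu(y)$ be the largest average of $\Lambda$ over a run of consecutive edges starting at $y$ in the increasing direction. Transport from $y$ costs at most $2\mu(y)(y^+-y)$.

In the second case of the rule, $y^+-y\le u_\ell2^{-D}$ and $2^{-D}\le u_\ell/g+2^{-\ell/32}$. Averaging over the level of the line gives

$$
\mathbb E\,[y^+-y]\le\sum_{\ell:\,u_\ell\ge g}\frac g{2^\ell}
+\frac1r\sum_{\ell\ge1:\,u_\ell<g}\left(\frac{u_\ell}g+2^{-\ell/32}\right)\le\frac{2+2+46}{r}.
$$

For some shift, the added cost is thus at most $(100/r)\sum_y\mu(y)$, where the sum has at most $4d$ terms.

By Eq. (4), this sum is $O(\|J\|_\infty d)$. The discrete Hardy–Littlewood inequality [15] gives $\sum_y\mu(y)^2\le4\sum_\eta\Lambda_\eta^2$ on each line. By Cauchy–Schwarz and Eq. (4), the sum is therefore also $O(\|J\|_2\sqrt d)$. ∎

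*Proof of Theorem 1.* Run the algorithm with $r$ replaced by the least power of two above a sufficiently large constant multiple of $r$. Apply Lemmas 2–4. ∎

### Optimizing the lattice benchmarks

**Square and hexagonal lattices.** These models have one interaction per unit cell. Thus $A$ is a single nonzero row and $c=0$. Lemma 1(2) then satisfies every interaction, giving the exact ground-state energy $-\sum_i|J_i|$ in time $O(N)$. This case is elementary. With open boundaries, only the triangular model among the three lattices of Ref. [1] is frustrated.

**Bimodal couplings.** Let $J_i=\pm1$ and take $\tau=J$. Then $d(\sigma,\tau)$ is the number of frustrated interactions, and $\mathcal H=-N+2d$. Denote its minimum by $k$.

**Corollary.** *For every periodic model with $J_i=\pm1$, one can find at most $(1+\varepsilon)k$ frustrated interactions in deterministic time $2^{O(1/\varepsilon)}N$. One can find an exact ground state in time $2^{O(1+\sqrt k)}N$.*

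*Proof.* Equation (2) gives $\hat k\le(1+1/(2r))k$ for the output. For the second claim, first run with $r=1$ to obtain $k\le\hat k\le3k/2$. If $\hat k>0$, run again with $r=\lceil\hat k^{1/2}\rceil$. ∎

**Improving a heuristic solution.** Let $\sigma_0$ be the output of any solver, PLANCK included, and take $\tau=\chi(\sigma_0)$. The output of DYAD is never worse than $\sigma_0$. It is an exact ground state if some ground state lies within link distance $r^2$ of $\sigma_0$.

The number of flipped spins plays no role. In the triangular model, reversing two sublattices inside a disk of radius $t$ flips order $t^2$ spins but changes only $O(t)$ plaquettes. Equation (2) charges only for the latter. The block bound gives no such control.

**Exact ground states of nearby couplings.** Repeating this improvement yields a guarantee that remains informative for fully disordered instances. It is an additive form of the certified algorithms of Makarychev and Makarychev [16]. A planar example for independent sets appears in Ref. [17].

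**Theorem 2.** *For $0<\varepsilon\le1$ and any integer $P\ge1$, one can compute in time $2^{O(P/\varepsilon)}N^{1+1/P}$ a configuration $\hat\sigma$ that is an exact ground state for the couplings*

$$
J_i'=J_i+\varepsilon\|J\|_\infty\,\chi_i(\hat\sigma).
$$

*In particular, time $N\,2^{O\left(1/\varepsilon+\sqrt{(\log N)/\varepsilon}\right)}$ suffices.*

*Proof.* Scale so that $\|J\|_\infty=1$. Write $d(\sigma,\sigma')$ for $d(\sigma,\chi(\sigma'))$, which obeys the triangle inequality. Define

$$
V_\lambda(\sigma)=\max_{\sigma'}\bigl[\mathcal H(\sigma)-\mathcal H(\sigma')-\lambda d(\sigma,\sigma')\bigr]\ge0 .
$$

Up to a constant, $\mathcal H+\lambda d(\cdot,\sigma)$ is the Hamiltonian with couplings $J_i+\lambda\chi_i(\sigma)/2$. Our goal is therefore $V_{2\varepsilon}(\hat\sigma)=0$.

Put $\delta=\varepsilon/P$. For $0<\lambda\le2$, a *step* from $\sigma$ applies Theorem 1 to this modified Hamiltonian, with reference $\chi(\sigma)$ and $r=\lceil2/\delta\rceil$. Its output $\sigma^+$ satisfies

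$$
\mathcal H(\sigma^+)+\lambda d(\sigma^+,\sigma)\le\mathcal H(\sigma')+(\lambda+\delta)\,d(\sigma',\sigma)\quad\text{for all }\sigma'.
$$

Hence the gain $\Gamma=\mathcal H(\sigma)-\mathcal H(\sigma^+)$ obeys

$$
\Gamma\ge\lambda d(\sigma^+,\sigma),\qquad V_{\lambda+\delta}(\sigma)\le\Gamma . \tag{5}
$$

Zero link distance implies zero gain, so $\Gamma$ is either zero or at least $\lambda$.

We run $P$ phases. Phase $j$ uses $\lambda=(2j-1)\delta$ and makes $T=2PK$ successive steps, where $K=\lceil(3N/\varepsilon)^{1/P}\rceil$. Suppose it starts at $\sigma_0$ with $V_{\lambda-\delta}(\sigma_0)\le V$. By Eq. (5) and the triangle inequality, its total gain $\Gamma_{\rm tot}$ is at least $\lambda d(\sigma_0,\sigma_T)$. Therefore

$$
\Gamma_{\rm tot}\le V+(\lambda-\delta)\,d(\sigma_0,\sigma_T)\le V+(1-\delta/\lambda)\,\Gamma_{\rm tot},
$$

which gives $\Gamma_{\rm tot}\le V\lambda/\delta\le2PV$.

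The step of smallest gain thus gains at most $V/K$. By Eq. (5), its input has $V_{\lambda+\delta}\le V/K$. We start the next phase from that input.

Initially $V_0\le2N$ for any configuration. The selected step of the last phase gains at most $2N/K^P<\varepsilon\le\lambda$, and so gains zero. Its input has $V_{2\varepsilon}=0$.

There are $2P^2K$ steps, each of cost $2^{O(P/\varepsilon)}N$. The final claim follows on taking $P=\lceil\sqrt{\varepsilon\log N}\rceil$. ∎

For standard Gaussian couplings, $\|J\|_\infty=O(\sqrt{\log N})$ with probability tending to one. Shifting each coupling by any fixed absolute amount then takes time $N2^{O((\log N)^{3/4})}=N^{1+o(1)}$.

### Optimality from general NP-hard problems

Consider 3-SAT formulas with $\nu$ variables, each occurring a bounded number of times. The exponential time hypothesis (ETH) excludes deciding satisfiability in time $2^{o(\nu)}$ [18]. Gap-ETH excludes, for some $\kappa>0$, distinguishing in that time satisfiable formulas from those in which every assignment violates $\kappa\nu$ clauses [19]. Bounding the occurrences loses no generality [18,20].

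**Theorem 3.** *Consider the triangular three-spin model with $J_i=\pm1$. Under Gap-ETH, no algorithm finds at most $(1+\varepsilon)k$ frustrated plaquettes in time $2^{o(1/\varepsilon)}N^{O(1)}$. Under ETH, none finds a ground state in time $2^{o(\sqrt k)}N^{O(1)}$.*

As in Ref. [4], we pass through three-dimensional matching. Ref. [21] proves a polynomial additive gap for related codes. Here we need a gap proportional to the side length of the lattice.

*Proof. Step 1: three-dimensional matching.* We use the classical ring construction, with three copies to absorb unused elements [22]. Elements are red, green or blue, and each triple has one element of each color. Given a selection of triples, call an element *bad* if it is not covered exactly once.

A variable with $t$ occurrences becomes a ring of $2t$ triples. Consecutive triples share an element, alternately red and green, and each triple has its own blue tip. If no shared element is bad, the ring leaves free either all even tips (true) or all odd tips (false).

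A clause gets a red and a green element. For each literal, these form a triple with a tip of the appropriate parity, used by no other clause. Take three copies of this system with the colors cyclically permuted. For each tip, add the triple consisting of its three copies.

A satisfying assignment, used in all three copies, gives an exact cover. Conversely, read an assignment from the first copy. A clause is satisfied unless its elements, or the rings and tips of its variables, contain a bad element. So $\beta$ bad elements yield an assignment violating $O(\beta)$ clauses.

*Step 2: removing crossings.* There are $O(\nu)$ elements and triples, and each element lies in at most three triples. Draw the triples as points and each element as a tree reaching its triples. Giving each object a bounded number of its own rows and columns, we obtain a drawing with transversal crossings in an $O(\nu)\times O(\nu)$ grid.

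Where a red tree $\alpha$ crosses a green tree $\zeta$, cut them into elements $\alpha_1,\alpha_2$ and $\zeta_1,\zeta_2$. Add a blue hub $o$ and the four triples $(\alpha_s,\zeta_t,o)$. This gadget is planar, since the four new triples and the four pieces form a cycle around $o$. Covering $o$ once covers one piece of $\alpha$ and one of $\zeta$, and all four choices are available. Other pairs of distinct colors are treated alike.

Where two red trees cross, first cut one into $\alpha_1,\alpha_2$. Reconnect the pieces by triples $(\alpha_1,\zeta,o)$ and $(\alpha_2,\zeta,o)$, with new green and blue elements $\zeta,o$ drawn as parallel paths. This leaves two crossings of distinct colors. The same applies to two green or two blue trees.

Exact covers extend through both operations. Conversely, if an element is bad when only the old triples are counted, then one of its pieces or an added element is bad. Each final element is associated in this way with at most two original elements. Thus $\beta$ bad final elements give at most $2\beta$ bad original ones.

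*Step 3: packing triangles.* Three-color the sites of the triangular lattice. Each color class forms a larger triangular lattice. Every edge of it is bisected by a unit bond, its *rung*, whose ends have the other two colors.

Magnify the planar drawing by a large constant. Replace each triple by an elementary triangle, pointing up or down according to the cyclic order of its colors. Route each tree in the large lattice of its color, with leaves at the appropriate corners. Let the trees leave each triangle radially, and let no two edges of a tree meet at $60^\circ$. Keep different trees nonadjacent, including their rungs, except at these triangles. Only finitely many local routing patterns are needed, so a constant magnification suffices.

Let $\mathcal D$ consist of all tree vertices and rung ends. A tree with $t$ edges contributes $t+1$ sites of its own color. It contributes $t$ sites of each other color, since rungs share an end only when their edges meet at $60^\circ$. Every elementary triangle in $\mathcal D$ either represents a triple or lies within the sites of one tree.

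Suppose disjoint triangles in $\mathcal D$ cover all sites of a red tree with $t$ edges. Its $t$ green sites require $t$ internal triangles. These use $t$ red sites, so exactly one red site is covered by a triple. The other colors are symmetric.

Conversely, suppose exactly one triple at a tree is selected. Root the tree there, and join each rung to the endpoint of its edge farther from the root. This covers all remaining sites. Hence exact covers give partitions of $\mathcal D$ into triangles, and a packing that misses $\beta$ sites gives at most $\beta$ bad elements.

*Step 4: couplings.* Take a rhombus of side $L=O(\nu)$ with $\mathcal D$ in its interior. Choose the couplings so that the product of the six around an interior site is $-1$ exactly on $\mathcal D$. Each interior site is the lexicographically last vertex of some plaquette. These $(L-1)^2$ conditions are therefore independent and can be met by a sweep.

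The product of the six $\chi_i$ around a site is $1$. So the frustrated plaquettes cover the sites of $\mathcal D$ an odd number of times and the other interior sites an even number of times.

Every set of plaquettes with this property arises from some spin configuration. Indeed, such sets form an affine space of dimension $2L^2-(L-1)^2=(L+1)^2-2$. This equals the rank of the map from spins to plaquettes, whose kernel consists of the identity and the three reversals of two sublattices.

Covering $\mathcal D$ needs at least $|\mathcal D|/3$ plaquettes. A satisfiable formula therefore gives $k=|\mathcal D|/3$.

Now take any configuration with $|\mathcal D|/3+t$ frustrated plaquettes. Mark one incidence with a frustrated plaquette at each site of $\mathcal D$. This leaves $3t$ unmarked incidences. Delete the at most $3t$ plaquettes that have one. The others are disjoint triangles in $\mathcal D$ and miss at most $6t$ sites. By Steps 1–3, some assignment violates only $O(t)$ clauses.

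Since $k\le N=O(\nu^2)$, an exact algorithm with the stated time would contradict ETH. In the gap version, every configuration of an unsatisfiable instance has $t=\Omega(\nu)$. Taking $\varepsilon$ to be a small constant times $1/\nu$ then separates the two cases, contradicting Gap-ETH. ∎

## Conclusion and outlook

DYAD gives a linear-time solver with proved error bounds for every periodic two-dimensional $p$-spin model with open boundaries. Its error depends on the link distance to a reference, so it can refine the output of a learned or thermal solver. For bimodal couplings, its approximate and exact running times have optimal exponents. Iteration produces an exact ground state of nearby couplings in almost-linear time.

These results are asymptotic. The constants have not been optimized, and we make no claim about running times at the sizes tested in Ref. [1]. The theorems do not cover toroidal boundaries or that paper's non-lattice applications.

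For symmetric random couplings, Eq. (2) alone bounds the residual energy per spin by $O(1/r)$, the same order as the block method. The gain in that regime is the comparison with every competitor and the exactness of Theorem 2. A better residual-energy exponent would follow if low-energy states were polynomially close to a ground state in link distance. We have not proved this for the triangular model.

## References

[1] L. Zeng, M. Shen, T. Pu, Z. Nussinov, Q. Feng, C. Chen, Z. Liu and C. Fan, arXiv:2602.16665 (2026).

[2] C. K. Thomas and H. G. Katzgraber, Phys. Rev. E **83**, 046709 (2011).

[3] M. Walters and M. L. Turner, arXiv:2603.04234 (2026).

[4] S. Gu, L. Wang and A. Kubica, arXiv:2603.22064 (2026).

[5] B. S. Baker, J. ACM **41**, 153 (1994).

[6] N. Bansal, S. Bravyi and B. M. Terhal, arXiv:0705.1115 (2007).

[7] M. Walters, arXiv:2606.18035 (2026).

[8] S. Gu, L. Wang and A. Kubica, arXiv:2606.18145 (2026).

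[9] D. Gibney, J. Huffstutler and K. Kaka, arXiv:2606.10399 (2026).

[10] S. Arora, J. ACM **45**, 753 (1998).

[11] S. Kisfaludi-Bak, J. Nederlof and K. Węgrzycki, arXiv:2011.03778 (2020).

[12] T. Mömke and H. Zhou, arXiv:2411.02585 (2024).

[13] J. Haah, Commun. Math. Phys. **324**, 351 (2013).

[14] R. G. Swan, Trans. Amer. Math. Soc. **237**, 111 (1978).

[15] G. H. Hardy and J. E. Littlewood, Acta Math. **54**, 81 (1930).

[16] K. Makarychev and Y. Makarychev, *Certified algorithms: worst-case analysis and beyond*, ITCS (2020).

[17] H. Angelidakis, P. Awasthi, A. Blum, V. Chatziafratis and C. Dan, arXiv:1810.08414 (2018).

[18] R. Impagliazzo, R. Paturi and F. Zane, J. Comput. Syst. Sci. **63**, 512 (2001).

[19] I. Dinur, ECCC TR16-128 (2016); P. Manurangsi and P. Raghavendra, ICALP (2017).

[20] C. H. Papadimitriou and M. Yannakakis, J. Comput. Syst. Sci. **43**, 425 (1991).

[21] L. Bazzi and G. Khater, arXiv:2608.17109 (2026).

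[22] M. R. Garey and D. S. Johnson, *Computers and Intractability* (Freeman, 1979); V. Kann, Inf. Process. Lett. **37**, 27 (1991).
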